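\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\hg}{\hat g}
\DeclareMathOperator{\im}{Im}

\title[A first-order proof of infinitesimal rigidity]
{A first-order proof of infinitesimal rigidity for Hermitian ALF instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Andersson and Araneda that Hermitian
non-K\"ahler ALF gravitational instantons are infinitesimally rigid and
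integrable. That an infinitesimal Einstein deformation stays conformally
K\"ahler follows from the linearized structure equations and one application
of Stokes' theorem, with no Weitzenb\"ock formula and no second variation. We
then show that such a deformation is determined, up to gauge, by the variation
of the extremal Killing field, and this identifies it with a variation of the
moduli parameters.
\end{abstract}

\maketitle

\section{Introduction}

An ALF gravitational instanton is a complete Ricci-flat 4-manifold whose end
is locally modelled on a circle bundle over $\mathbb{R}^3$ with fibres of
constant length. If it is Hermitian and non-K\"ahler, so that the self-dual
Weyl tensor $W^+$ is nonzero, then it is conformal to an extremal K\"ahler
surface by the Goldberg--Sachs theorem and the work of Derdzi\'nski \cite{Der}.
These instantons were classified by Biquard and Gauduchon \cite{BG} in the
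toric case, and by Li \cite{Li} in general. They are Kerr (including
Schwarzschild), Chen--Teo \cite{CT,AkA}, Taub-bolt, and Taub-NUT with reversed
orientation.

Building on work of Wu \cite{Wu} and LeBrun \cite{LeB}, Biquard, Gauduchon and
LeBrun \cite{BGL} showed that a Ricci-flat metric close to one of these is
again Hermitian. The linear version of this problem was posed by Andersson,
Araneda and Dahl \cite{AAD}, who proved mode stability. The answer is the
following theorem of Andersson and Araneda \cite[Theorem 1.1]{AA}. The terms in
it are defined in section \ref{sec:ALF}.

\begin{thm}\label{thm:main}
Every Hermitian non-K\"ahler ALF gravitational instanton $(M,g)$ is
infinitesimally rigid and integrable. That is, each ALF infinitesimal Einstein
deformation $h$ of $g$ has the form
\[
h=h_{\rm mod}+\Lie_Xg,
\]
where $X$ is a smooth vector field and $h_{\rm mod}$ is a variation of $g$ with
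respect to the parameters of its family, scale included; and $h$ is tangent to
a curve of Hermitian ALF instantons.
\end{thm}

The work in \cite{AA} goes into showing that $h$ preserves the conformally
K\"ahler condition. There a nonlinear identity for arbitrary metrics is derived
from two Weitzenb\"ock formulas, transformed conformally, and expanded to second
order, after which two boundary terms involving second variations are estimated.
We replace all of this by a linear identity for a single 3-form, Lemma
\ref{lem:identity}, which is proved in a few lines of exterior algebra in
section \ref{sec:identity} and integrated in Lemma \ref{lem:CK}.

From that point, \cite{AA} concludes by appealing to the classification and the
smoothness of the moduli space. Granting the same appeal, our proof would end
with Lemma \ref{lem:CK}. However, a smooth set of solutions need not account
for all solutions of the linearized equation, as the equation $t^2=0$ shows. We
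therefore prove this last implication too, in sections \ref{sec:Kahler} and
\ref{sec:proof}, using the classification only to describe the background. The
argument adapts the infinitesimal uniqueness of extremal K\"ahler metrics
\cite{Calabi,LS}. Li and Sun \cite[Theorem 7.4]{LiSun} follow a similar
two-stage plan for torus-invariant deformations of compact toric Einstein
metrics. Here $h$ is not assumed to have any symmetry.

\section{A linear divergence identity}\label{sec:identity}

\subsection{Preliminaries}

We use the structure equations of $\Lambda^2_+$ in the form due to Pleba\'nski
\cite{Pleb}. An oriented orthonormal coframe of a Riemannian 4-manifold gives
self-dual forms
\[
\sigma_1=e^{13}-e^{24},\qquad \sigma_2=e^{14}+e^{23},\qquad
\sigma_3=e^{12}+e^{34}.
\]
Write $\nabla\sigma_i=-\epsilon_{ijk}A_j\otimes\sigma_k$. The curvature of this
connection is
\begin{equation}\label{eq:curv}
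F_i:=dA_i+\tfrac12\epsilon_{ijk}A_j\wedge A_k
=-W^+\sigma_i+(\text{terms linear in }\Ric).
\end{equation}
Here $W^+$ is normalized so that the K\"ahler form of a K\"ahler metric with
scalar curvature $S$ has eigenvalue $S/6$. Put
\[
\sigma=\sigma_3,\qquad \Theta=\sigma_1+i\sigma_2,\qquad b=A_1+iA_2 .
\]
A quantity has weight $n$ if it is multiplied by $e^{in\theta}$ under the frame
rotation $\Theta\mapsto e^{i\theta}\Theta$. On such quantities we let
$D=d+inA_3\wedge{}$. The form $b$ has weight one, and $\Phi:=F_1+iF_2=Db$. The
vanishing of torsion and the Bianchi identity read
\begin{align}
d\sigma&=\im(b\wedge\bar\Theta), & D\Theta&=i\,b\wedge\sigma,
\label{eq:torsion}\\
dF_3&=\im(b\wedge\bar\Phi), & D\Phi&=i\,b\wedge F_3.\label{eq:Bianchi}
\end{align}

Define an almost-complex structure by $\sigma=g(J\cdot,\cdot)$. Then $\Theta$
has type $(2,0)$, $\Theta\wedge\bar\Theta=4\,\vol$, and
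$i\beta\wedge\bar\beta\wedge\sigma=-|\beta|^2\vol$ for any $(0,1)$-form
$\beta$. Let $\nu=b^{0,1}$. By \eqref{eq:torsion}, the $(1,2)$-part of
$d\Theta$ is $i\nu\wedge\sigma$, so $\nu$ represents the Nijenhuis tensor of
$J$.

Suppose now that $W^+$ has a simple eigenvalue $\lambda>0$, and choose $\sigma$
to be its eigenform. As $W^+$ is symmetric and trace-free,
\begin{equation}\label{eq:W}
W^+\sigma=\lambda\sigma,\qquad
W^+\Theta=-\tfrac12\lambda\Theta+\psi\bar\Theta
\end{equation}
for a function $\psi$ of weight two. We set
\[
x=\lambda^{1/3},\qquad \hg=x^2g,\qquad \omega=x^2\sigma .
\]

Along a curve of metrics $g(s)$ these objects are smooth in $s$, on any compact
set and for small $s$. We write $\delta=\frac{d}{ds}|_{s=0}$ and $h=\delta g$,
and use $\equiv$ for equality modulo $O(s^2)$. The variations of $x$, $J$ and
$\omega$ are given by natural linear differential operators applied to $h$. For
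$h=\Lie_Xg$ they are the Lie derivatives along $X$.

\subsection{The identity}

\begin{lemma}\label{lem:identity}
Let $g(s)$ be a curve of metrics with $\Ric\equiv0$, such that $\lambda>0$ and
$\psi=0$ at $s=0$. Then $\nu=0$ at $s=0$, and $d\omega\equiv0$. Moreover,
$\chi=x^{-1}\delta\psi$ and $\beta=\delta\nu$ satisfy
\begin{equation}\label{eq:main}
d(\bar\chi\,\beta\wedge\Theta)
=-\left(\tfrac32x^2|\beta|^2+4x|\chi|^2\right)\vol .
\end{equation}
The 3-form on the left has weight zero, so it is globally defined.
\end{lemma}

\begin{remark}
At $s=0$ the calculation below is Derdzi\'nski's theorem \cite{Der}. The
equation $d\,\delta\omega=0$ was found in \cite{AAcharges}. Identity
\eqref{eq:main} is a first-order relative of the energy identity for the
Teukolsky equation, which is used in \cite{AAD} to show that $\delta\psi=0$.
It controls the Nijenhuis tensor at the same time.
\end{remark}

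\begin{proof}
By \eqref{eq:curv} and \eqref{eq:W}, $F_3\equiv-\lambda\sigma$ and
$\Phi\equiv\frac12\lambda\Theta-\psi\bar\Theta$. Insert this in
\eqref{eq:Bianchi}, and use \eqref{eq:torsion} and
$b\wedge\Theta=\nu\wedge\Theta$. The result is
\begin{align}
\tfrac32x\,d\omega&\equiv\im(\bar\psi\,\nu\wedge\Theta),\label{eq:B1}\\
D(\psi\bar\Theta)&\equiv\tfrac12d\lambda\wedge\Theta
+\tfrac{3i}2\lambda\,b\wedge\sigma=\tfrac32x^2D(x\Theta).\label{eq:B2}
\end{align}
Since $b\wedge D\Theta=0$, we also have
\begin{equation}\label{eq:B3}
D(\nu\wedge\Theta)=Db\wedge\Theta\equiv-4\psi\,\vol .
\end{equation}
At $s=0$, equation \eqref{eq:B2} gives $D(x\Theta)=0$, and its $(1,2)$-part
gives $\nu=0$. Thus $\psi$ and $\nu$ are both $O(s)$, the form $\beta$ has type
$(0,1)$, and \eqref{eq:B1} gives $d\omega\equiv0$.

Now write $\psi\bar\Theta=(\psi/x)(x\bar\Theta)$, and apply $\delta$ to the
$(1,2)$-part of \eqref{eq:B2} and to \eqref{eq:B3}:
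\[
D\chi\wedge\bar\Theta=\tfrac{3i}2x^2\beta\wedge\sigma,\qquad
D(\beta\wedge\Theta)=-4x\chi\,\vol .
\]
Hence
\[
d(\bar\chi\,\beta\wedge\Theta)
=-\beta\wedge D\bar\chi\wedge\Theta+\bar\chi\,D(\beta\wedge\Theta)
=\tfrac{3i}2x^2\beta\wedge\bar\beta\wedge\sigma-4x|\chi|^2\vol,
\]
which is \eqref{eq:main}.
\end{proof}

\section{Rigidity and integrability}\label{sec:rigidity}

\subsection{ALF deformations}\label{sec:ALF}

Following \cite[Definition 1.1]{BG}, a metric is ALF if it has one end
$(r_0,\infty)\times L$, with $L$ finitely covered by $S^1\times S^2$ or $S^3$,
on which
\begin{equation}\label{eq:ALF}
g=\mathring g+q,\qquad \mathring g=dr^2+r^2\gamma+\eta^2,\qquad
\mathring\nabla^kq=O(r^{-1-k})\quad(k\geq0).
\end{equation}
Here $L$ carries a 1-form $\eta$ and a vector field $T$ with $\eta(T)=1$ and
$\iota_Td\eta=0$, and $\gamma$ is a $T$-invariant transverse metric of
curvature one. The model $\mathring g$ has local orthonormal frames
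\begin{equation}\label{eq:frame}
\partial_r,\quad T,\quad r^{-1}u_1,\quad r^{-1}u_2,
\end{equation}
with $u_1,u_2$ vector fields on $L$.

An \emph{ALF curve} is a smooth curve of such metrics for which $(\eta,T,\gamma)$
depends smoothly on $s$ and the estimates \eqref{eq:ALF} may be differentiated
in $s$. By this we mean that the $s$-derivatives of the components of
$\mathring\nabla^kq$ in the frames \eqref{eq:frame} are again $O(r^{-1-k})$. An
\emph{ALF infinitesimal Einstein deformation} is the velocity $h=\delta g$ of an
ALF curve whose trace-free Ricci tensor is $O(s^2)$. This includes every
solution of the linearized equation with $\nabla^kh=O(r^{-1-k})$, which is the
class considered in \cite{AAD}. It also lets the model vary, as it does along
the Kerr family.

From now on $(M,g)$ is as in Theorem \ref{thm:main}, and norms refer to $g$
unless marked otherwise. Then $\psi=0$, $\lambda>0$, and $\lambda$ is comparable
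to $r^{-3}$ on the end; see \cite{Li} and \cite[proof of Theorem A]{BGL}.

\begin{lemma}\label{lem:CK}
An ALF infinitesimal Einstein deformation of $g$ satisfies
\begin{equation}\label{eq:CK}
\Ric\equiv0,\qquad \hat\nabla J\equiv0 .
\end{equation}
\end{lemma}

\begin{proof}
In the frames \eqref{eq:frame}, the components of the curvature and of its
covariant derivative are $O(r^{-3})$ and $O(r^{-4})$ respectively, and so are
their variations. In particular $\delta S$ tends to zero. It is constant by the
contracted Bianchi identity, so $\Ric\equiv0$.

The spectral gap $\frac32\lambda$ of $W^+$ is comparable to $r^{-3}$, so the
$\sigma_i$ can be chosen so that their components have bounded variations. The
form $b$ is equivalent to $\nabla\sigma$, which is determined by
\[
(\lambda-W^+)\nabla\sigma=(\nabla W^+)\sigma-d\lambda\otimes\sigma .
\]
It follows that $\delta\psi=O(r^{-3})$ and $\beta=O(r^{-1})$. Hence
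$\bar\chi\,\beta\wedge\Theta=O(r^{-3})$, while the level sets of $r$ have volume
$O(r^2)$. By Stokes' theorem and \eqref{eq:main}, $\beta=0$. So both $d\omega$
and the Nijenhuis tensor are $O(s^2)$, and $\hat\nabla J$ is a linear expression
in these two tensors.
\end{proof}

\subsection{Conformally K\"ahler deformations}\label{sec:Kahler}

Along the curve, define
\[
\xi=x^{-1},\qquad Z=\nabla\xi=-\hat\nabla x,\qquad K=JZ,
\]
so that $\iota_K\omega=dx$. If \eqref{eq:CK} holds, the usual K\"ahler
identities hold modulo $s^2$ and give, as in \cite{Der},
\begin{equation}\label{eq:Der}
\hat S\equiv6x,\qquad \Lie_Kg\equiv0,\qquad
\operatorname{div}_{\hg}(\xi^2Z)\equiv1 .
\end{equation}
Indeed, $\hat S/6$ is the simple eigenvalue $x^{-2}\lambda=x$ of $\hat W^+$.
The conformal change formula
$\widehat{\Ric}_0\equiv-2x^{-1}(\hat\nabla dx)_0$ shows that $\hat\nabla dx$ is
$J$-invariant, so $K$ preserves $\hg$ as well as $x$. The last identity is the
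Yamabe equation $6\operatorname{div}_{\hg}\hat\nabla\xi\equiv\hat S\xi$.

We need the following description of the background, from the classification
\cite{Li}, \cite[Theorem 8.2]{BG} and the explicit formulas collected in
\cite[\S2]{BG2}.
\begin{enumerate}
\item[(a)] The metric is invariant under a holomorphic action of a 2-torus $\TT$
whose Lie algebra $\ft$ contains $K$. At infinity $|K|$ has a positive limit and
$\nabla K=O(r^{-2})$. The fields in $\ft$ grow at most linearly, and the bounded
ones are the multiples of $K$.
\item[(b)] The normals $v_0,\dots,v_n\in\ft$ to the finite edges of the moment
polygon satisfy $v_{i-1}+v_{i+1}=\ell_iv_i$. We have $n=1$ for Taub-NUT; $n=2$,
$\ell_1=1$ for Taub-bolt; $n=2$, $\ell_1=0$ for Kerr; and $n=3$,
$\ell_1=\ell_2=1$ for Chen--Teo.
\item[(c)] For Taub-NUT and Taub-bolt, $L=S^3$. Up to scale, the Kerr and
Chen--Teo metrics form $\TT$-invariant ALF curves $g_p$, with $-1<p<1$ and
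$0<p<1$ respectively, along which $K$ is proportional to $v_1-pv_0$.
\end{enumerate}
Taub-bolt is Hermitian for both orientations. Theorem \ref{thm:main} does not
involve the orientation, and in (b) we have chosen the one for which the bolt has
self-intersection $-1$. To read off (c) in the notation of \cite{BG2}, put
$(\rho,z)=r(\sin\theta,\cos\theta)$. The metric functions there are analytic in
$1/r$, $\cos\theta$ and $p$ near infinity. Also $K$ is a multiple of
$\partial_t$, so $dx_3(K)=0$, whereas $dx_3(v_0)=f_0'=-1$ and
$dx_3(v_1)=f_1'=-p$. For Kerr, $p=a/\sqrt{m^2+a^2}$.

By (a) the fields in $J\ft$ are complete, so $(M,J)$ is the toric surface whose
fan is given by (b). That is, it is $N=\CC^2$ or $N=\CC\times\mathbb{CP}^1$, or
the blow-up $\pi:M\to N$ at one point $o$. Thus $H_2(M)$ is generated by
$\TT$-invariant spheres, and
\begin{equation}\label{eq:H1}
H^1(M,\mathcal O)=0,\qquad H^1(M,\mathcal T)=0,
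\end{equation}
where $\mathcal T$ is the holomorphic tangent sheaf. For $N$ this follows from
Cartan's Theorem B and the K\"unneth formula. For the blow-up one has
$\pi_*\mathcal O=\mathcal O$ and $\pi_*\mathcal T=\mathfrak m_o\mathcal T$ with
no higher direct images, and $H^1(N,\mathfrak m_o\mathcal T)=0$ because global
holomorphic fields span the tangent space at $o$.

Let $G\subset\TT$ be the closure of the flow of $K$.

\begin{lemma}\label{lem:unique}
Let $h$ be a $G$-invariant variation of $g$ satisfying \eqref{eq:CK} and
\begin{equation}\label{eq:growth}
\delta\xi=O(r),\qquad \delta Z=O(1).
\end{equation}
If $\delta K=0$, then $h=\Lie_Xg$ for some vector field $X$.
\end{lemma}

\begin{proof}
We first fix the complex structure. By \eqref{eq:CK}, $\delta J$ is a
$\bar\partial$-closed $(0,1)$-form with values in $\mathcal T$. By
\eqref{eq:H1}, $\delta J=\Lie_XJ$ for some $X$, which we make $G$-invariant by
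averaging. Since $Z=-JK$ and $\delta K=0$, we get $[X,Z]=\delta Z$, whose
$\hg$-norm is $O(\xi^{-1})$. As $Z$ is holomorphic and
$\iota_Z\omega=x^2K^\flat$, with $K^\flat=g(K,\cdot)$,
\[
(\Lie_Z\hg)(X,X)=x^2dK^\flat(X,JX)-2x^3\big(g(Z,X)^2+g(K,X)^2\big)
\leq C\xi^{-2}|X|^2_{\hg}.
\]
So $w=(1+|X|_{\hg}^2)^{1/2}$ satisfies $Zw\leq C\xi^{-2}w+C\xi^{-1}$. Since
$Z\xi=|K|^2$ has a positive limit, integration along $Z$ gives $w=O(\log r)$.
After subtracting $\Lie_Xg$ from $h$, we therefore have
\[
\delta J=0,\qquad \delta K=\delta Z=0,\qquad \delta x=O(r^{-1}\log r).
\]
Now $\delta\omega$ is a closed $(1,1)$-form with
$\iota_K\delta\omega=d\,\delta x$.

Next we show that $\delta\omega$ is exact. At a zero of $Z$, the last identity
in \eqref{eq:Der} says that $\xi^{-2}$ is the trace of the linearization of $Z$.
This trace does not involve the metric, so $\delta x=0$ at every zero of $K$.
Let $\Sigma$ be a $\TT$-invariant sphere. If $K$ rotates $\Sigma$, then
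$\int_\Sigma\delta\omega$ is a multiple of the difference of the values of
$\delta x$ at the poles, and so vanishes. Otherwise $K=0$ on $\Sigma$. Then
$dx=0$ at the points of $\Sigma$, and $D(x\Theta)=0$ shows that $b=O(s)$ there.
Hence $-x\omega\equiv F_3\equiv dA_3$ on $\Sigma$, and $\int_\Sigma dA_3$ is a
characteristic number, independent of $s$. As $x$ is constant on $\Sigma$ and
$\delta x=0$ there, again $\int_\Sigma\delta\omega=0$.

Thus $\delta\omega$ is exact, and \eqref{eq:H1} gives $\delta\omega=dd^c\varphi$,
where $d^c\varphi=-d\varphi\circ J$ and $\varphi$ is a real function that we may
take to be $G$-invariant. Contracting with $K$ shows that $\delta x+Z\varphi$ is
constant. It vanishes at a minimum of $\xi$, so
\begin{equation}\label{eq:phi}
\delta x=-Z\varphi=\langle dx,d\varphi\rangle_{\hg}.
\end{equation}
Integrating along $Z$ once more gives $\varphi=O(\log^2r)$.

Let $\mathcal H\varphi$ be the $J$-anti-invariant part of $\hat\nabla d\varphi$.
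The variation of the scalar curvature of a K\"ahler metric is given by the local
formula \cite{LS}, \cite[Chapter 4]{Sz}
\[
\delta\hat S=-2\mathcal H^*\mathcal H\varphi
+\langle d\hat S,d\varphi\rangle_{\hg}.
\]
Since $\hat S\equiv6x$, equation \eqref{eq:phi} reduces this to the elliptic
equation $\mathcal H^*\mathcal H\varphi=0$. As $\xi$ is comparable to $r$ and
$\nabla^k\xi=O(r^{1-k})$, the metric $\hg$ is complete and its curvature is
bounded with all derivatives. Interior estimates, on balls of a fixed radius
pulled back by the exponential map, give
$|\hat\nabla^k\varphi|_{\hg}=O(\log^2r)$. The level sets of $r$ have
$\hg$-volume $O(r^{-1})$, so integration by parts gives $\mathcal H\varphi=0$.

Therefore $X'=\hat\nabla\varphi$ satisfies $\Lie_{X'}J=0=\delta J$ and
$\Lie_{X'}\omega=dd^c\varphi=\delta\omega$. By \eqref{eq:phi}, also
$X'x=\delta x$. Hence $h=\Lie_{X'}g$.
\end{proof}

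It remains to check \eqref{eq:growth} for ALF curves.

\begin{lemma}\label{lem:growth}
Every ALF curve through $g$ satisfies \eqref{eq:growth}. If $L=S^3$, then
$\delta K=[Y,K]+O(1)$ for some vector field $Y$ on the end.
\end{lemma}

\begin{proof}
We first note that $K=cT+O(r^{-1})$, with $c\neq0$, in any ALF chart for $g$.
Since $\nabla K$ and $\nabla T$ are $O(r^{-2})$, the functions $\eta(K)$ and
$|K-\eta(K)T|$ agree with constants $c$ and $c'$ up to $O(r^{-1})$. Along an
orbit of $K$, the second derivative of $r^2/2$ is $(c')^2+O(r^{-1})$. The orbits
lie in the compact level sets of $\xi$, so $c'=0$, and then $c\neq0$ by (a). As
$Z\perp K$, it follows that $\eta(Z)=O(r^{-1})$.

The curvature estimates in the proof of Lemma \ref{lem:CK} show that
$\delta\xi=O(r)$, and that the components of $Z$ and $K$ in the frames
\eqref{eq:frame} are bounded and have bounded variations. The frame vectors have
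bounded variations too, except that $\delta T=O(r)$. Hence $\delta Z=O(1)$ and
$\delta K=c\,\delta T+O(1)$.

If $L=S^3$, the round transverse metric develops to a fibration $L\to S^2$ whose
fibres are the orbits of $T(s)$. These have a common period, because
$\iota_Td\eta=0$. Multiplying $T(s)$ by a function of $s$ changes $\delta T$ by
$O(1)$, so we may take the period $\tau$ to be independent of $s$.
Differentiating $\exp(\tau T(s))=\mathrm{id}$ shows that $\delta T$ has zero
average under the flow of $T$. Thus $\delta T=[Y,T]$ for a vector field $Y$ on
$L$. Finally $[Y,K-cT]=O(1)$, since $Y$ and $\nabla Y$ are $O(r)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Call a tensor \emph{pure gauge} if it has the form $\Lie_Xg$. We recall that
these tensors form a closed subspace in $C^\infty_{\rm loc}$. Indeed,
$\nabla^2X$ is a linear expression in $X$ and $\nabla\Lie_Xg$, so $X$ is
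controlled on compact sets by $\Lie_Xg$ and its 1-jet at one point. If
$\Lie_{X_j}g$ converges, choose the $X_j$ with 1-jets orthogonal to those of all
Killing fields. These jets are bounded, since otherwise a rescaled subsequence
would converge to a nonzero Killing field with the same orthogonality property.
So a subsequence of the $X_j$ converges.

Let $h$ be an ALF infinitesimal Einstein deformation. By Lemma \ref{lem:CK} and
\eqref{eq:Der},
\begin{equation}\label{eq:LKh}
\Lie_Kh+\Lie_{\delta K}g=0 .
\end{equation}
Thus the flow of $K$ changes $h$ by pure gauge terms, and by closedness so does
averaging over $G$. We replace $h$ by its average. This preserves \eqref{eq:CK}
and the bounds \eqref{eq:growth} given by Lemma \ref{lem:growth}, and by
\eqref{eq:LKh} $\delta K$ is now a Killing field.

The identity component of the isometry group preserves $J$ and the proper
function $\xi$. It is therefore compact, with $G$ in its centre. The torus $\TT$
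is maximal in it, since a larger torus would fix the isolated fixed points of
$\TT$ and so embed in $SO(4)$. Replacing $\TT$ by a conjugate, we may assume that
$\delta K\in\ft$. (For Schwarzschild, this selects an axis of rotation.)

We claim that some $\TT$-invariant variation $h_{\rm mod}$ of the parameters has
the same $\delta K$. The variation of scale, $\delta g=g$, has
$\delta\xi=\frac13\xi$, $\delta Z=-\frac23Z$ and $\delta K=-\frac23K$. For Kerr
and Chen--Teo, (c) shows that the variation of $K$ with respect to $p$ is not a
multiple of $K$, so the two parameters produce all of $\ft$. For Taub-NUT and
Taub-bolt, the term $[Y,K]$ in Lemma \ref{lem:growth} has zero average over $G$.
Hence $\delta K$ is bounded, so it is a multiple of $K$ by (a), and scaling
suffices. This proves the claim.

In each case $h_{\rm mod}$ satisfies \eqref{eq:CK} and \eqref{eq:growth}; for the
variation of $p$ the latter follows from Lemma \ref{lem:growth}. By Lemma
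\ref{lem:unique}, $h-h_{\rm mod}$ is pure gauge. Returning to the original $h$,
we have $h=h_{\rm mod}+\Lie_Xg$, which is infinitesimal rigidity.

For integrability, let $g_{\rm mod}(s)$ be a curve in the family of $g$ with
velocity $h_{\rm mod}$. Take $\zeta\in C_c^\infty(\mathbb R)$ equal to one near
zero, and let $\phi_s$ be the time-one flow of the compactly supported field
$s\,\zeta(s\xi)X$. Then $\phi_s^*g_{\rm mod}(s)$ is a smooth curve of Hermitian
ALF instantons with velocity $h$. \qed

\end{document}
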